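# The topology of the Moyal algebra is determined by its ring structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Várilly and Gracia-Bondía proved that three natural topologies on the Moyal algebra coincide. We prove that the left Moyal algebra has only one locally convex topology with hypocontinuous multiplication and a bounded resolution. Every ring homomorphism from the left or the two-sided Moyal algebra into an algebra with such a topology is continuous. Every representation on a Fréchet space, with no continuity assumed in the algebra variable, is a multiple of the Schrödinger representation and defines the same topology. We also determine exactly which nuclear power series spaces of infinite type can replace the Schwartz space in these statements.

## 1. Introduction

Let $\mathcal M_L$ be the algebra of tempered distributions $T$ on $\mathbb R^{2N}$ whose twisted product $T\times f$ is a Schwartz function for every Schwartz function $f$. The Moyal algebra is $\mathcal M=\mathcal M_L\cap\mathcal M_L^*$.

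### Known results

The main theorem of Várilly and Gracia-Bondía [13, Theorems 3 and 5] says that three topologies on $\mathcal M_L$ coincide. Two are the topologies of bounded convergence in the representations on $\mathcal S(\mathbb R^N)$ and $\mathcal S(\mathbb R^{2N})$. The third comes from a filtration $\mathcal M_L=\bigcap_s\bigcup_t\mathcal G_{s,t}$ by Hilbert spaces. The topology of $\mathcal M$ is then induced by $T\mapsto(T,T^*)$. We call these the *standard* topologies.

The space $\mathcal M_L\cong s\widehat\otimes s'$ is ultrabornological by Grothendieck [6]. Ciaś and Piszczek [4] proved that $\mathcal M$ is a nuclear ultrabornological PLS-space, so that the closed graph theorem applies to it. Ciaś [3] identified its topology with that of a two-sided filtration, and extended ultrabornologicity to nuclear power series spaces of infinite type. To my knowledge these are the strongest previous results on these topologies. They give the continuity of a map into a webbed space once its graph is known to be closed.

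Automatic continuity has been studied for the Fréchet ideal $\mathcal S(\mathbb R^{2N})\subset\mathcal M$ by Piszczek [11]. For positive $*$-representations of maximal O\*-algebras, see [7, 12]. In Banach spaces, Johnson [8] proved that every homomorphism from $L(X)$ into a Banach algebra is continuous if $X\cong X\oplus X$. The literal analogue for $\mathcal M$ is vacuous, because the canonical commutation relations exclude nonzero homomorphisms into normed algebras. The relevant targets, such as $\mathcal M$ itself, are not metrizable and do not have jointly continuous multiplication.

### New results

All locally convex spaces are complex and Hausdorff. A *bounded resolution* of such a space is a cover by bounded sets $K_\sigma$, $\sigma\in\mathbb N^{\mathbb N}$, with $K_\sigma\subset K_\tau$ whenever $\sigma\le\tau$ coordinatewise (see [9]). This is a weak countability condition. Metrizable spaces and DF-spaces satisfy it, and it passes to subspaces, continuous linear images, countable products and countable direct sums.

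Call an algebra with a locally convex topology **admissible** if it has a bounded resolution and the product of any two bounded sets is bounded. We assume neither completeness nor continuity of the multiplication. The multiplication is *hypocontinuous* if left and right multiplications by the elements of any bounded set are equicontinuous. In that case products of bounded sets are bounded.

A *ring homomorphism* is an additive and multiplicative map. A *representation* of an algebra $\mathcal A$ on $X$ is a unital complex algebra homomorphism $\pi:\mathcal A\to L(X)$. Each operator $\pi(a)$ is continuous, but $\pi$ is not assumed to be. We write $L_b(X)$ for $L(X)$ with the topology of bounded convergence.

**Theorem A.** *Let $\mathcal A$ be $\mathcal M$ or $\mathcal M_L$, with its standard topology.*

1. *Every ring homomorphism from $\mathcal A$ into an admissible algebra is continuous.*
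2. *Every nonzero ring homomorphism from $\mathcal M_L$ into an admissible algebra with hypocontinuous multiplication is a homeomorphism onto its image. In particular, $\mathcal M_L$ has exactly one locally convex topology with a bounded resolution and hypocontinuous multiplication.*
3. *Every representation $\pi$ of $\mathcal A$ on a Fréchet space $X\neq0$ is topologically equivalent to the multiple $a\mapsto a\otimes1$ of the Schrödinger representation on $\mathcal S(\mathbb R^N)\widehat\otimes F$, for some Fréchet space $F$. The standard topology is induced by $a\mapsto\pi(a)\in L_b(X)$ if $\mathcal A=\mathcal M_L$, and by $a\mapsto(\pi(a),\pi(a^*))$ if $\mathcal A=\mathcal M$.*

The three topologies of [13] are instances of part 2; see Section 6.

Theorem A is a case of a sharp general result. Fix a sequence $w$ with

$$2\le w_1\le w_2\le\cdots,\qquad \sum_j w_j^{-1}\le1,$$

and put

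$$E=\{x\in\mathbb C^{\mathbb N}:\ \|x\|_k=\sup_j w_j^k|x_j|<\infty\text{ for all }k\ge0\}.$$

Every nuclear power series space of infinite type has this form. Regard operators on $E$ as matrices, let $a^*$ be the conjugate transpose, and set

$$\mathcal L_w=L_b(E),\qquad \mathcal M_w=\{a\in\mathcal L_w:a^*\in\mathcal L_w\}.$$

The topology of $\mathcal M_w$ is induced by $a\mapsto(a,a^*)$. Put $g_j=\log w_{j+1}/\log w_j$ and consider the gap condition

$$\sup_j\,\min(g_j,g_{j+d})<\infty\quad\text{for every }d\ge1. \tag{G}$$

It says that $w$ has no sequence of increasingly isolated clusters of a fixed size.

**Theorem B.** *Let $\mathcal A$ be $\mathcal L_w$ or $\mathcal M_w$. The following are equivalent.*

- **(a)** *Condition (G) holds.*
- **(b)** *Every ring homomorphism from $\mathcal A$ into an admissible algebra is continuous.*
- **(c)** *Every representation of $\mathcal A$ on a Fréchet space is topologically equivalent to $a\mapsto a\otimes1$ on $E\widehat\otimes F$, for some Fréchet space $F$.*
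- **(d)** *$\mathcal L_w$ has exactly one locally convex topology with a bounded resolution and hypocontinuous multiplication.*

Condition (G) holds whenever $(g_j)$ is bounded. This covers the Schwartz space, where $w_j=(j+1)^2$. It also covers $\log w_j=Cj^\gamma$, and hence the entire functions on $\mathbb C^N$ and the Gelfand–Shilov spaces $\Sigma_\beta(\mathbb R^N)$, $\beta>1/2$, of Beurling type [10]. It fails for $\log w_j=j!$.

The proof adapts the Bade–Curtis idea of a finite singularity set [2]. Their boundedness theorem uses submultiplicative norms, and we replace it by an argument on the binary tree (Lemma 3). The lower bound for the topology follows Eidelheit's rank-one method [5]. The counterexamples use Allan's embedding theorem [1].

## 2. Preliminaries

A matrix $a$ belongs to $\mathcal L_w$ if and only if

$$\forall k\ \exists l,C:\qquad |a_{ij}|\le Cw_i^{-k}w_j^{l}\quad\text{for all }i,j. \tag{1}$$

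Every bounded subset of $E$ is dominated coordinatewise by an element of $E$. Since $\sum w_j^{-1}\le1$, the topology of $\mathcal L_w$ is therefore given by the seminorms

$$p_{k,x}(a)=\sup_{i,j}w_i^k|a_{ij}||x_j|\qquad(k\ge0,\ x\in E).$$

From now on $\mathcal A$ is $\mathcal L_w$ or $\mathcal M_w$. If $a\in\mathcal A$ and $|b_{ij}|\le|a_{ij}|$, then $b\in\mathcal A$. We write $e_{ij}$ for the matrix units and put $P_n=\sum_{j\le n}e_{jj}$. The estimate $p_{k,x}(a-P_naP_n)\le w_n^{-1}p_{k+1,wx}(a)$ shows that $P_naP_n\to a$ in $\mathcal A$. In particular $P_n\to1$. The row and column maps $x\mapsto\sum x_je_{1j}$ and $x\mapsto\sum x_je_{j1}$ are continuous from $E$ to $\mathcal A$.

We identify sequences with diagonal matrices. Thus $\mathcal A$ contains

$$\mathcal D=\bigcup_{t\in\mathbb R}w^t\ell^\infty .$$

For $A\subset\mathbb N$, let $1_A$ be its indicator and $\ell^\infty(A)$ the space of bounded sequences supported in $A$.

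If $X$ is a Fréchet space, then $L_b(X)$ is admissible and its multiplication is hypocontinuous. Hypocontinuity holds because bounded sets of operators are equicontinuous. If $(q_n)$ is an increasing fundamental sequence of seminorms on $X$, a bounded resolution is

$$K_\sigma=\{T:\ q_n(T\xi)\le\sigma(n)q_{\sigma(n)}(\xi)\text{ for all }n,\xi\}.$$

The next lemma is a concrete form of the known bornologicity of $\mathcal A$. The triangular splitting in its proof comes from [4].

**Lemma 1.** *Let $v_{ij}\ge0$ satisfy $\sup_{i,j}|a_{ij}|v_{ij}<\infty$ for every $a\in\mathcal A$. Then $a\mapsto\sum_{i,j}|a_{ij}|v_{ij}$ is a continuous seminorm on $\mathcal A$.*

*Proof.* First let $\mathcal A=\mathcal L_w$. For each $x\in E$ the matrix $a_{ij}=x_i$ satisfies (1). By the Banach–Steinhaus theorem on $E$, there are $C,k$ with $v_{ij}\le Cw_i^k$.

For each $l$, the matrix equal to $w_j^l$ where $w_i\le w_j^l$, and to zero elsewhere, also satisfies (1). So $v_{ij}\le C_lw_j^{-l}$ where $w_i\le w_j^l$. Elsewhere $v_{ij}\le Cw_i^{k+1}w_j^{-l}$. Hence $y_j=\sup_i v_{ij}w_i^{-k-1}$ defines an element of $E$, and

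$$\sum_{i,j}|a_{ij}|v_{ij}\le p_{k+2,wy}(a).$$

Now let $\mathcal A=\mathcal M_w$. If $a\in\mathcal L_w$, there are $C,l$ such that $|a_{ij}|\le Cw_j^l\le Cw_j^{-k}w_i^{l+k}$ for all $k$ and all $i\ge j$. So the lower triangular part of $a$ lies in $\mathcal M_w$. The first case therefore applies to the weights $v_{ij}1_{i\ge j}$ and $v_{ji}1_{i\ge j}$. Evaluate the two resulting seminorms at $a$ and $a^*$, respectively, and add. ∎

We use bounded resolutions only through the following standard fact.

**Lemma 2.** *Let $B$ have a bounded resolution, and let $b_t,c_t\in B$ be indexed by an uncountable set $T$. Then $\{b_t,c_t:t\in T_0\}$ is bounded for some infinite $T_0\subset T$.*

*Proof.* Choose $\sigma_t$ with $b_t,c_t\in K_{\sigma_t}$. Since $\mathbb N^{\mathbb N}$ is separable and metrizable, there are distinct $t_n$ such that $\sigma_{t_n}$ converges. A convergent sequence is bounded coordinatewise by some $\sigma$. Then $K_\sigma$ contains all $b_{t_n}$ and $c_{t_n}$. ∎

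## 3. Automatic continuity

Throughout this section $B$ is admissible and $\theta:\mathcal A\to B$ is a ring homomorphism. In particular $\theta$ is $\mathbb Q$-linear.

### 3.1 Boundedness on disjoint idempotents

**Lemma 3.** *If $A_1,A_2,\dots\subset\mathbb N$ are pairwise disjoint, then $\{\theta(1_{A_n})\}$ is bounded.*

*Proof.* Suppose not. After passing to a subsequence, some continuous seminorm tends to infinity along $\theta(1_{A_n})$. Then no infinite subfamily is bounded. Reindex the sets as $A_u$, where $u$ runs over the nonempty finite binary words. For $x\in\{0,1\}^{\mathbb N}$ put

$$S_x=\bigcup_{n\ge1}A_{x_1\dots x_n},\qquad T_x=\bigcup_{n\ge1}A_{x_1\dots x_{n-1}(1-x_n)}.$$

If $x$ and $y$ first differ at the $n$th place, then $S_x\cap T_y=A_{x_1\dots x_n}$, so

$$\theta(1_{S_x})\,\theta(1_{T_y})=\theta(1_{A_{x_1\dots x_n}}). \tag{2}$$

By Lemma 2 there is an infinite set $\Omega\subset\{0,1\}^{\mathbb N}$ on which both $\theta(1_{S_x})$ and $\theta(1_{T_x})$ are bounded. The products (2) with $x\ne y$ in $\Omega$ then form a bounded set. Since $\Omega$ is infinite, the places of first difference are unbounded, so infinitely many words occur in (2). This is a contradiction. ∎

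**Lemma 4.** *For each $a\in\mathcal A$ the set $\{\theta(a_{ij}e_{ij})\}_{i,j}$ is bounded. The map $\theta$ is real-linear on finitely supported matrices. The sequence $\theta(P_n)$ is bounded.*

*Proof.* The set $\{\theta(e_{jj})\}$ is bounded by Lemma 3, and $\theta(a_{ij}e_{ij})=\theta(e_{ii})\theta(a)\theta(e_{jj})$. This proves the first claim.

Fix $x\in E$ with positive rational coordinates. For any sequence with $|\lambda_j|\le1$, the first claim shows that

$$x_j^2\,\theta(\lambda_je_{11})=\theta(\lambda_jx_je_{1j})\,\theta(x_je_{j1})$$

is bounded in $j$. Since $(\lambda_j)$ is arbitrary, the additive map $\lambda\mapsto\theta(\lambda e_{11})$ is bounded on the unit disc. It is therefore continuous and real-linear. The identity $\theta(\lambda e_{ij})=\theta(e_{i1})\theta(\lambda e_{11})\theta(e_{1j})$ gives the second claim.

Finally, $\theta(P_n)=\sum_{j\le n}w_j^{-1}\theta(w_je_{jj})$ lies in the absolutely convex hull of a fixed bounded set. ∎

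### 3.2 Singular seminorms vanish

Call a seminorm $q$ on $B$ *bounded* if it is bounded on bounded sets. If $q$ is bounded and $(b_k),(c_k)$ are bounded sequences, then $b\mapsto\sup_kq(b_kbc_k)$ is a bounded seminorm. So are its one-sided versions.

Call a bounded seminorm $q$ *singular* if $q\theta=q\circ\theta$ vanishes on all finitely supported matrices. Then $q\theta(a)$ does not change when finitely many entries of $a$ are changed. For singular $q$ put

$$J_q=\{A\subset\mathbb N:\ q\theta\text{ vanishes on }\ell^\infty(A)\}.$$

This family contains the finite sets and is closed under subsets and finite unions.

**Lemma 5.** *If $q$ is singular, every infinite sequence of pairwise disjoint subsets of $\mathbb N$ has a member in $J_q$. Consequently the Boolean algebra $\mathcal P(\mathbb N)/J_q$ is finite.*

*Proof.* Suppose the sets $A_n\notin J_q$ are disjoint. Multiplying by large integers, we find $f_n\in\ell^\infty(A_n)$ with $q\theta(f_n)>n$. Since $w_j\to\infty$, we can set finitely many coordinates of each $f_n$ equal to zero so that $|f_n|\le w$. The pointwise sum $f=\sum f_n$ then lies in $\mathcal D$. By Lemma 3, the sequence $\theta(f_n)=\theta(1_{A_n})\theta(f)$ is bounded, a contradiction.

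An infinite Boolean algebra contains an infinite disjoint sequence of nonzero elements. In $\mathcal P(\mathbb N)/J_q$ such a sequence would lift to disjoint sets outside $J_q$. ∎

The next lemma is the point at which (G) enters.

**Lemma 6.** *Assume (G). If $q$ is singular, then $q\theta$ vanishes on $w^{-m}\ell^\infty$ for some $m\ge0$.*

*Proof.* If $\mathbb N\in J_q$, take $m=0$. Otherwise, by Lemma 5, $\mathbb N$ is a finite union of sets representing atoms of $\mathcal P(\mathbb N)/J_q$. It suffices to show, for each such set $A$, that $q\theta$ vanishes on some $w^{-m}\ell^\infty(A)$.

Since $A$ represents an atom,

$$\mathcal U=\{S\subset\mathbb N:A\setminus S\in J_q\}$$

is a free ultrafilter containing $A$. By (G), at most one of the limits $\lim_{j\to\mathcal U}g_{j+h}$, $h\in\mathbb Z$, is infinite. Put $\varepsilon=1$ if these limits are finite for all $h\ge0$. Otherwise they are finite for all $h<0$, and we put $\varepsilon=-1$. In both cases

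$$0<\lim_{j\to\mathcal U}\frac{\log w_{j+\varepsilon n}}{\log w_j}<\infty\qquad(n\ge1).$$

For each $k\ge1$ we can therefore choose $r_k\ge1$ and $A_k\in\mathcal U$ such that:

- $A_k\subset A\cap(2^k,\infty)$;
- $A_k$ lies in a single residue class modulo $2^{k+1}$;
- $w_j^{1/r_k}\le w_{j+\varepsilon2^k}\le w_j^{r_k}$ for $j\in A_k$.

The sets $C_k=A_k+\varepsilon2^k$ are pairwise disjoint. Indeed, if $k<l$, then $A_k$ and $A_l$ intersect, so they lie in the same class modulo $2^{k+1}$. Hence $C_k$ and $C_l$ lie in different classes.

Put $m_k=k(r_k+1)$ and

$$z_k=\sum_{j\in A_k}w_j^{-m_k}\,e_{j+\varepsilon2^k,\;j}.$$

The third property of $A_k$ gives $z_k\in\mathcal M_w$ and $|(z_k)_{ij}|\le(w_iw_j)^{-k}$. The matrices $z_k$ occupy disjoint sets of rows, so $z=\sum_kz_k$ is defined entrywise. For each $n$, the matrix $z$ is the sum of $\sum_{k<n}z_k\in\mathcal M_w$ and a matrix with entries at most $(w_iw_j)^{-n}$. Thus $z$ and $z^*$ satisfy (1), and $z\in\mathcal M_w$.

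Since $z_k=1_{C_k}z$ and $z_k^*=z^*1_{C_k}$, Lemma 3 shows that $\theta(z_k)$ and $\theta(z_k^*)$ are bounded sequences. So

$$q'(b)=\sup_kq\big(\theta(z_k^*)\,b\,\theta(z_k)\big)$$

is a bounded seminorm. It is singular, because $z_k^*az_k$ is finitely supported whenever $a$ is. By Lemma 5, some $C_k$ belongs to $J_{q'}$. For this $k$, the function $q\theta$ vanishes on

$$z_k^*\,\ell^\infty(C_k)\,z_k=w^{-2m_k}\ell^\infty(A_k).$$

It also vanishes on $\ell^\infty(A\setminus A_k)$, since $A_k\in\mathcal U$. Hence it vanishes on $w^{-2m_k}\ell^\infty(A)$. ∎

**Lemma 7.** *Assume (G). If $q$ is singular, then $q\theta$ vanishes on $\mathcal D$.*

*Proof.* Suppose not. By Lemma 6,

$$\mu=\sup\{t\in\mathbb R:\ q\theta\text{ vanishes on }w^t\ell^\infty\}$$

is finite. Replace $q$ by the singular seminorm $b\mapsto q(\theta(w^\mu)b)$. Then $q\theta$ vanishes on $w^t\ell^\infty$ for every $t<0$, and for no $t>0$.

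By Lemma 2, both $\theta(w^t)$ and $\theta(w^{-t})$ are bounded as $t$ runs over some infinite set of reals. That set contains a strictly monotone sequence. Changing signs if necessary, we obtain $t_0>t_1>\cdots$ such that $\{\theta(w^{-t_n})\}$ is bounded. Choose $s_n\in(t_n,t_{n-1})$ for $n\ge1$.

We construct $f_n\in\mathcal D$ inductively so that

$$|f_n|\le2^{-n}w^{s_n},\qquad q\theta\big(w^{-t_n}(f_1+\dots+f_n)\big)>n. \tag{3}$$

Pick $r\in(t_n,s_n)$. Since $r-t_n>0$, some $h\in w^r\ell^\infty$ has $q\theta(w^{-t_n}h)>0$. A large integer multiple of $h$ satisfies the second condition in (3). Since $r<s_n$, setting finitely many of its coordinates equal to zero gives the first condition and preserves the second.

The pointwise sum $f=\sum_nf_n$ lies in $w^{s_1}\ell^\infty$. Moreover

$$w^{-t_n}\sum_{k>n}f_k\in w^{s_{n+1}-t_n}\ell^\infty,$$

and $q\theta$ vanishes on this space because $s_{n+1}<t_n$. Thus (3) gives $q\big(\theta(w^{-t_n})\theta(f)\big)>n$ for every $n$. This contradicts the boundedness of $\{\theta(w^{-t_n})\}$. ∎

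### 3.3 Proof of (a) ⇒ (b)

Let $q$ be any bounded seminorm on $B$. By Lemma 4,

$$\bar q(b)=\limsup_n q\big(b\,\theta(1-P_n)\big)$$

is a bounded seminorm, and it is clearly singular. Lemma 7 gives $\bar q(\theta(1))=0$. In other words,

$$q\theta(1-P_n)\to0\quad\text{for every bounded seminorm }q. \tag{4}$$

Now fix a continuous seminorm $q$ and an element $a\in\mathcal A$. Apply (4) to the bounded seminorms $b\mapsto q(b\theta(a))$ and $b\mapsto\sup_mq(\theta(P_m)\theta(a)b)$. Since

$$a-P_naP_n=(1-P_n)a+P_na(1-P_n),$$

we obtain $q\theta(a-P_naP_n)\to0$. By real-linearity on finitely supported matrices,

$$q\theta(a)\le\sum_{j,k}|a_{jk}|v_{jk},\qquad v_{jk}=q\theta(e_{jk})+q\theta(\mathrm i\,e_{jk}).$$

Lemma 4, applied to the matrices $(|a_{jk}|)$ and $(\mathrm i|a_{jk}|)$, shows that $v$ satisfies the hypothesis of Lemma 1. So $q\theta$ is dominated by a continuous seminorm on $\mathcal A$. Since $\theta$ is additive, it is continuous. ∎

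## 4. Uniqueness of the topology and of the representation

The following proposition, applied to the identity map, proves (a) ⇒ (d).

**Proposition 8.** *Assume (G). Let $B$ be admissible with hypocontinuous multiplication. Then every nonzero ring homomorphism $\theta:\mathcal L_w\to B$ is a homeomorphism onto its image.*

*Proof.* By Section 3, $\theta$ is continuous. Hence it is real-linear and preserves bounded sets. If $\theta(e_{11})$ were zero, $\theta$ would vanish on the dense set of finitely supported matrices. So $\lambda\mapsto\theta(\lambda e_{11})$ is a nonzero ring homomorphism on $\mathbb C$, and is therefore injective. As it is also real-linear, there is a continuous seminorm $q$ on $B$ with $q\theta(\lambda e_{11})\ge|\lambda|$.

Fix $k\ge0$ and $x\in E$. The sets $\{w_i^ke_{1i}\}_i$ and $\{x_je_{j1}\}_j$ are bounded in $\mathcal L_w$. By hypocontinuity,

$$q'(b)=\sup_{i,j}q\big(\theta(w_i^ke_{1i})\,b\,\theta(x_je_{j1})\big)$$

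is a continuous seminorm on $B$. It satisfies

$$q'\theta(a)=\sup_{i,j}q\theta(w_i^ka_{ij}x_je_{11})\ge p_{k,x}(a).$$

Thus $\theta$ is injective and its inverse is continuous. ∎

**Proof of (a) ⇒ (c).** Let $\pi$ be a representation of $\mathcal A$ on a Fréchet space $X$. By Section 3, the map $\pi:\mathcal A\to L_b(X)$ is continuous. Put $F=\pi(e_{11})X$, a closed subspace of $X$.

We identify $E\widehat\otimes F$ with the space of sequences $(y_j)$ in $F$ such that $(q(y_j))_j\in E$ for every continuous seminorm $q$. The algebra $\mathcal L_w$ acts on it by $((a\otimes1)y)_i=\sum_ja_{ij}y_j$.

The bilinear maps $E\times X\to X$ given by

$$(x,\xi)\mapsto\pi\Big(\sum_jx_je_{1j}\Big)\xi,\qquad(x,\xi)\mapsto\pi\Big(\sum_jx_je_{j1}\Big)\xi$$

are separately continuous. Since $E$ and $X$ are Fréchet spaces, they are jointly continuous. So for every continuous seminorm $q$ on $X$ there are $k$ and a continuous seminorm $q'$ with

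$$q(\pi(e_{1j})\xi)+q(\pi(e_{j1})\xi)\le w_j^kq'(\xi)\qquad(j\ge1,\ \xi\in X). \tag{5}$$

Because $w_j^le_{1j}=e_{1j}w^l$, it follows that $w_j^{l-k}q(\pi(e_{1j})\xi)\le q'(\pi(w^l)\xi)$ for every $l$. Together with (5), this shows that

$$\Phi\xi=(\pi(e_{1j})\xi)_j,\qquad\Psi y=\sum_j\pi(e_{j1})y_j$$

define continuous maps $\Phi:X\to E\widehat\otimes F$ and $\Psi:E\widehat\otimes F\to X$.

The matrix unit relations give $\Phi\Psi=1$. Also $\Psi\Phi\xi=\lim_n\pi(P_n)\xi=\xi$. Finally,

$$(\Phi\pi(a)\xi)_i=\lim_n\pi(e_{1i}aP_n)\xi=\sum_ja_{ij}(\Phi\xi)_j .$$

Hence $\Phi\pi(a)\Phi^{-1}=a\otimes1$. ∎

## 5. Necessity of the gap condition

We use the following theorem, which requires no set-theoretic hypothesis beyond ZFC.

**Allan's theorem [1].** *Let $V$ be a commutative unital Banach algebra. Let $u\in V$ be quasinilpotent but not nilpotent, and suppose that $u^m\in\overline{Vu^{m+1}}$ for some $m\ge1$. Then there is an injective unital algebra homomorphism $\mathbb C[[Z]]\to V$ sending $Z$ to $u$.*

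**Lemma 9.** *Every field extension $K$ of $\mathbb C$ of cardinality $2^{\aleph_0}$ has a representation on a nonzero Fréchet space.*

*Proof.* Let $V$ be the unitization of the Volterra convolution algebra $L^1(0,1)$, and let $u$ be the constant function $1$. Its powers are $u^n(s)=s^{n-1}/(n-1)!$. So $u$ is quasinilpotent and not nilpotent. Also $u\in\overline{Vu^2}$, because the polynomials vanishing at $0$ are dense in $L^1(0,1)$. Thus Allan's theorem applies.

The algebra $V$ acts by continuous convolution operators on the Fréchet space

$$X_0=\{f\in C^\infty[0,1]:f^{(k)}(0)=0\text{ for all }k\ge0\}.$$

The element $u$ acts as integration, which is invertible on $X_0$ with inverse $d/ds$. Hence the field $\mathbb F=\mathbb C((Z))=\mathbb C[[Z]][Z^{-1}]$ acts on $X_0$ by continuous operators.

Let $\mathbb P=\bigcup_m\mathbb C((Z^{1/m}))$ be the field of Puiseux series. It is algebraically closed and has a countable basis over $\mathbb F$. Evaluation on this basis identifies

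$$Y=\operatorname{Hom}_{\mathbb F}(\mathbb P,X_0)$$

with the Fréchet space $X_0^{\mathbb N}$. The field $\mathbb P$ acts on $Y$ by $(p\varphi)(p')=\varphi(p'p)$. Each coordinate of $p\varphi$ is a finite $\mathbb F$-linear combination of coordinates of $\varphi$, so each $p$ acts continuously.

The transcendence degree of $\mathbb P$ over $\mathbb C$ is $2^{\aleph_0}$. Indeed, the series $e^{\lambda Z}$, with $\lambda$ in a basis of $\mathbb R$ over $\mathbb Q$, are algebraically independent. Since $\mathbb P$ is algebraically closed, $K$ embeds in $\mathbb P$ over $\mathbb C$. ∎

**Proposition 10.** *If (G) fails, then $\mathcal L_w$ has a representation on a nonzero Fréchet space that annihilates every $P_n$.*

*Proof.* Let $d$ be the least integer for which (G) fails. Choose $j_n\to\infty$ such that

$$G_n=\min(g_{j_n},g_{j_n+d})\to\infty .$$

By minimality of $d$, the sequences $(g_{j_n+e})_n$ with $0<e<d$ are bounded. Put $I_n=\{j_n+1,\dots,j_n+d\}$ and $\rho_n=w_{j_n+1}$. Then there is a constant $c$ such that

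$$w_h\le\rho_n^{1/G_n}\ \ (h\le j_n),\qquad\rho_n\le w_h\le\rho_n^{c}\ \ (h\in I_n),\qquad w_h\ge\rho_n^{G_n}\ \ (h>j_n+d).$$

Let $R$ be the algebra of complex sequences that are $O(\rho_n^k)$ for some $k$. Let $R_0$ be the proper ideal of sequences that are $O(\rho_n^{-k})$ for every $k$. For $a\in\mathcal L_w$, let $a^{(n)}$ be its $I_n\times I_n$ block. By (1), the sequence $(a^{(n)})_n$ lies in $M_d(R)$.

We claim that $a\mapsto(a^{(n)})_n$ is multiplicative modulo $M_d(R_0)$. For $i,j\in I_n$, the $(i,j)$ entry of $(ab)^{(n)}-a^{(n)}b^{(n)}$ is $\sum_{h\notin I_n}a_{ih}b_{hj}$. Choose $l\ge0$ such that $|a_{ih}|\le Cw_h^l$ and $|b_{hj}|\le Cw_j^l$ for all indices. The constants below do not depend on $n$.

Given $k$, (1) provides $l_k\ge0$ with $|a_{ih}|\le Cw_i^{-k}w_h^{l_k}$. Using $\sum w_h^{-1}\le1$, we get

$$\sum_{h\le j_n}|a_{ih}b_{hj}|\le C\rho_n^{-k+cl}\,w_{j_n}^{l_k+1}\le C\rho_n^{-k+cl+(l_k+1)/G_n}.$$

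Also, (1) provides $l'\ge0$ with $|b_{hj}|\le Cw_h^{-l-2}w_j^{l'}$, so

$$\sum_{h>j_n+d}|a_{ih}b_{hj}|\le C\rho_n^{cl'}\sum_{h>j_n+d}w_h^{-2}\le C\rho_n^{cl'-G_n}.$$

Since $k$ is arbitrary and $G_n\to\infty$, the claim follows.

Choose a maximal ideal $\mathfrak m\supset R_0$ of $R$. Then $K=R/\mathfrak m$ is a field extension of $\mathbb C$ of cardinality $2^{\aleph_0}$. We have constructed a unital algebra homomorphism $\mathcal L_w\to M_d(K)$ that annihilates all finitely supported matrices. By Lemma 9, $K$ acts on a nonzero Fréchet space $Y$, so $M_d(K)$ acts on $Y^d$. ∎

**End of the proof of Theorem B.** Suppose (G) fails, and let $\pi$ be the representation of Proposition 10. We have $P_n\to1$ in $\mathcal A$, whereas $\pi(P_n)=0$ and $\pi(1)=1$. So (b) and (c) fail.

Give $\mathcal L_w$ the topology induced by the injective homomorphism

$$a\mapsto a\oplus\pi(a)\in L_b(E\oplus Y^d).$$

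This topology has a bounded resolution and hypocontinuous multiplication, and $P_n$ does not converge to $1$ in it. So (d) fails. ∎

## 6. The Moyal algebra

**Proof of Theorem A.** The Weyl correspondence identifies $\mathcal M_L$ with $L_b(\mathcal S(\mathbb R^N))$, and complex conjugation with the formal adjoint. This is [13, Theorem 1], whose proof is the same for every $N$. Expansion in Hermite functions, listed by increasing degree, identifies $\mathcal S(\mathbb R^N)$ with $E$ for $w_j=(j+1)^2$. Thus $\mathcal M_L=\mathcal L_w$ and $\mathcal M=\mathcal M_w$, and (G) holds.

Part 1 and the first assertion of part 3 follow from Theorem B. Part 2 is Proposition 8. The last assertion of part 3 follows by applying Proposition 8 to $a\mapsto a\otimes1$, which is defined on all of $\mathcal M_L$. ∎

**The three topologies of [13].** The first two are induced by faithful representations on Fréchet spaces, so Theorem A(2) applies to them. The third is the projective limit of the spaces $Y_s=\operatorname{ind}_t\mathcal G_{s,t}$. It has the bounded resolution

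$$K_\sigma=\{T:\|T\|_{s,-\sigma(s)}\le\sigma(s)\text{ for all }s\in\mathbb N\}.$$

Countable inductive limits of Hilbert spaces are regular. So, for each $s$, a bounded set is bounded in some $\mathcal G_{s,t(s)}$. The inequality $\|S\times T\|_{s,t}\le\|S\|_{s,-r}\|T\|_{r,t}$ then shows that right multiplications by this set are equicontinuous on $Y_s$. It also shows that left multiplications are equicontinuous from $Y_{-t(s)}$ to $Y_s$. Hence Theorem A(2) applies to the third topology as well.

**Sharpness of the hypotheses in Theorem A.**

- The bounded resolution cannot be dropped. The finest locally convex topology on $\mathcal M_L$ or $\mathcal M$ has hypocontinuous multiplication, since its bounded sets are finite-dimensional. It is strictly finer than the standard topology.
- In part 2, hypocontinuity cannot be weakened to separate continuity. The weak topology of $\mathcal M_L$ is admissible and has separately continuous multiplication, but it has no continuous norm.
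- In part 2, $\mathcal M_L$ cannot be replaced by $\mathcal M$. The inclusion $\mathcal M\subset\mathcal M_L$ is not a topological embedding, since $e_{1j}\to0$ in $\mathcal M_L$ while $\{e_{1j}\}$ is unbounded in $\mathcal M$. This is why part 3 uses both $\pi(a)$ and $\pi(a^*)$.
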